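# Sharp Bounds on Nonequilibrium Translational-Rotational Effects in Nucleation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The influence of cluster motion on the rate of condensation is determined from a kinetic equation in which every capture and evaporation conserves mass, momentum and angular momentum. The velocities are not eliminated. For spherical clusters with an isothermal interior we prove that, at any carrier-gas pressure, motion lowers the Becker-Döring rate by a relative amount of order at most $1/n^*$, where $n^*$ is the critical size, and we obtain the exact coefficient. For translation, an analogous bound holds when latent heat is included. The factor $n^{*-4}$ previously attributed to cluster motion belongs to the equilibrium distribution.

## I. Introduction

The rate at which droplets appear in a supersaturated vapor remains hard to predict, and many corrections to Classical Nucleation Theory (CNT) have been put forward [1]. Those connected with the translation and rotation of clusters are among the largest and the most disputed.

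Most of the dispute concerns the equilibrium number of clusters. Lothe and Pound [2] found that translation and rotation multiply it by about $10^{17}$. Reiss, Kegel and Katz [3] counted the states differently and arrived at about $10^4$. Kusaka [4] later evaluated the Lothe-Pound factor for Lennard-Jones fluids and found $10^9$ to $10^{13}$.

A separate question is whether motion also changes the *kinetics*. Olson and Hamill [5] included the thermal motion of clusters in the mean capture rate. Reguera and Rubí [6] went further and wrote a Fokker-Planck equation for the size, velocity and angular velocity. After eliminating the velocities adiabatically they found a term $4k_BT\ln n$ in the barrier, which they interpreted as the cost of rearranging the velocity distribution during growth. Its translational part was carried over to inhomogeneous media in Ref. [7]. The corresponding problem for the internal energy has been studied extensively, from Feder *et al.* [8] to the present [9–11], and kinetic equations for clusters carrying momentum have been analyzed mathematically [12]. We know of no earlier evaluation of the nucleation rate with the velocities retained at finite friction.

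In this paper we carry out that evaluation for colliding spheres and obtain three results. The first, Eq. (20), bounds the rate on both sides for any barrier and any friction, including zero. The second, Eq. (29), gives the exact leading correction for large critical clusters. The third, Eq. (31), bounds the effect of translation when the cluster has latent heat or other internal dynamics. We use the Dirichlet and Thomson principles of network theory [13], which are established tools in the study of metastability [14]. The new ingredient is an explicit family of currents that pass from one size to the next with exactly prescribed velocity distributions.

We proceed as follows. Section II separates the equilibrium and kinetic contributions of cluster motion. Section III sets up the kinetic equation and constructs the currents. In Sec. IV we derive the three results and evaluate them for sizes typical of water. The Conclusions discuss their scope.

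## II. Equilibrium and kinetic contributions of cluster motion

We take $k_BT$ and the monomer mass as units. Let $c_n$ be the equilibrium concentration of $n$-clusters, whatever their velocities, and let $\beta_n$ be their equilibrium capture rate. As usual, a small size $n_0$ is kept at equilibrium and clusters that reach a large size $N$ are removed. If the velocities were always Maxwellian, the stationary rate would be that of Becker and Döring [15],

$$
J_0=\Big[\sum_{n=n_0}^{N-1}\frac1{c_n\beta_n}\Big]^{-1},\qquad p_n\equiv\frac{J_0}{c_n\beta_n}. \tag{1}
$$

The weights $p_n$ sum to one and are concentrated around the critical size [16]. The theories of Refs. [2–4] are prescriptions for $c_n$, and that of Ref. [5] is a prescription for $\beta_n$.

In Ref. [6] the equilibrium density with respect to $dn\,d\mathbf u\,d\boldsymbol\omega$ is proportional to $\exp[-\Phi(n)-nu^2/2-I_n\omega^2/2]$. Here $\Phi$ is the free energy of a cluster at rest and $I_n\propto n^{5/3}$ is its moment of inertia. Integration over the velocities gives

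$$
c_n\propto (nI_n)^{-3/2}e^{-\Phi(n)}\propto n^{-4}e^{-\Phi(n)}. \tag{2}
$$

This is precisely the term $4\ln n$. It is present at zero current and does not depend on the friction. Had the same exponential been taken as a density in the momenta, the factor would have been $n^{+4}$, which is the size dependence found by Lothe and Pound. A similar dependence on the choice of variables is familiar for the size coordinate itself [17].

The adiabatic rate of Ref. [6] is therefore the continuum form of $J_0$ for the populations (2). The nonequilibrium effect of motion is measured by $J/J_0$, where $J$ is the rate with the velocities retained and both rates refer to the *same* $c_n$. Our bounds on this ratio hold for every choice of $c_n$.

## III. Nonequilibrium kinetics of moving and rotating clusters

We model an $n$-cluster as a sphere of mass $n$, capture radius $R_n$ and moment of inertia $I_n$, with $I_n$ increasing in $n$. As in Ref. [6], its interior stays at the bath temperature. The monomers are structureless and Maxwellian. A monomer with velocity $\mathbf v$ and impact vector $\mathbf b\perp\mathbf v-\mathbf u$ is captured if $b\le R_n$, and the new cluster has

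$$
\mathbf u'=\frac{n\mathbf u+\mathbf v}{n+1},\qquad I_{n+1}\boldsymbol\omega'=I_n\boldsymbol\omega+\mu_n\,\mathbf b\times(\mathbf v-\mathbf u),\qquad \mu_n=\frac n{n+1}. \tag{3}
$$

Thus $\beta_n\propto R_n^2\mu_n^{-1/2}$. Evaporation is the reverse process, with the rate fixed by detailed balance as in phase space theory [18].

We use the reduced velocities $X=(X_T,X_R)=(\xi,\zeta)=(\sqrt n\,\mathbf u,\sqrt{I_n}\,\boldsymbol\omega)$. Their equilibrium law is $d\pi=M(\xi)M(\zeta)\,d\xi\,d\zeta$, where $M$ is the standard Gaussian density in three dimensions. Let $\langle\cdot\rangle_n$ be the average over the captures $n\to n+1$ that occur at equilibrium. In this average the Maxwellians and the uniform law of $\mathbf b$ are weighted by $|\mathbf v-\mathbf u|$. For translation ($T$) and rotation ($R$) define

$$
\begin{aligned}
&x_T=\xi',&&y_T=\xi,&&z_T=\sqrt{\mu_n}\,(\mathbf u-\mathbf v),&&t_T^2=1/n,\\
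&x_R=\zeta,&&y_R=\zeta',&&z_R=\frac{\mu_n\mathbf b\times(\mathbf v-\mathbf u)}{\sqrt{I_{n+1}-I_n}},&&t_R^2=I_{n+1}/I_n-1 .
\end{aligned} \tag{4}
$$

Both conservation laws (3) then take the form

$$
y_i=\frac{x_i+t_iz_i}{\sqrt{1+t_i^2}},\qquad i=T,R. \tag{5}
$$

The average $\langle\cdot\rangle_n$ has three properties.

(a) The variables $x_T$, $x_R$ and the pair $(z_T,z_R)$ are independent, and each $x_i$ has density $M$. This holds because $(\xi,\mathbf v)\mapsto(x_T,z_T)$ is orthogonal and the weight depends only on $z_T$.

(b) The law is invariant under a change of sign of $z_T$ alone or of $z_R$ alone. To see this, reverse both $\mathbf v-\mathbf u$ and $\mathbf b$, or $\mathbf b$ only.

(c) The densities of $z_T$ and $z_R$ are

$$
\rho_T=\sqrt{\frac\pi8}\,|z|M(z),\qquad \rho_R=\frac{e^{-z^2/3\chi_n}}{6\pi\chi_n|z|},\qquad \chi_n=\frac{2\mu_nR_n^2}{3(I_{n+1}-I_n)}. \tag{6}
$$

Indeed, $z_R^2/3\chi_n$ is the product of the uniform variable $b^2/R_n^2$ and the independent gamma variable $z_T^2/2$ of shape two, and is therefore exponential. The variances per component are $\sigma_T^2=4/3$ and $\sigma_R^2=\chi_n$. We assume $\chi_n>1/3$. For a large uniform sphere that captures at its own radius, $\chi_n\to1$.

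Write the cluster distribution as $c_nh_n(X)\,d\pi$, and put $[h]_n=h_n(X)-h_{n+1}(X')$. By detailed balance, the net current through each capture channel is its equilibrium frequency times $[h]_n$. For test functions $\phi$ that vanish at $n_0$ and $N$, the kinetic equation reads

$$
\frac d{dt}\sum_nc_n\int h_n\phi_n\,d\pi=-\mathcal E(h,\phi), \tag{7}
$$

$$
\mathcal E(h,\phi)=\sum_{n=n_0}^{N-1}c_n\beta_n\langle[h]_n[\phi]_n\rangle_n+\sum_{n_0<n<N}c_n\,\mathcal C_n(h,\phi). \tag{8}
$$

The form $\mathcal C_n$ describes the carrier gas, and may be the Dirichlet form of any reversible process at fixed size. For Brownian friction with relaxation times $\tau_T$ and $\tau_R$ it is

$$
\mathcal C_n(h,\phi)=\sum_i\tau_i^{-1}\int\nabla_{X_i}h_n\cdot\nabla_{X_i}\phi_n\,d\pi . \tag{9}
$$

The stationary state is the solution of $\mathcal E(h,\phi)=0$ with $h_{n_0}=1$, $h_N=0$ and finite $\mathcal E(h,h)$. Equivalently, it minimizes $\mathcal E(h,h)$ under these boundary conditions. A minimizer exists with $0\le h\le1$, because truncation does not increase $\mathcal E$ and $\mathcal E$ is convex and lower semicontinuous. Taking $\phi$ to be the indicator of one size shows that $J=c_n\beta_n\langle[h]_n\rangle_n$ is independent of $n$. Taking $\phi=h-\mathbf 1_{n=n_0}$ then gives the Dirichlet principle

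$$
J=\min_h\mathcal E(h,h). \tag{10}
$$

The trial function $h_n=\sum_{m\ge n}p_m$ yields $J\le J_0$.

The same principle measures the dissipation in the equation of Ref. [6], with diffusion coefficients that depend only on $n$. There the sums are integrals, and $\langle[h]_n^2\rangle_n$ is replaced by $\int(\partial_nh)^2_{\mathbf u,\boldsymbol\omega}\,d\pi$. The mean $\bar h=\int h\,d\pi$ satisfies

$$
\frac{d\bar h}{dn}=\int\Big[(\partial_nh)_{\mathbf u,\boldsymbol\omega}-\frac{\xi\cdot\nabla_\xi h}{2n}-\frac{5\,\zeta\cdot\nabla_\zeta h}{6n}\Big]d\pi .
$$

Its integral over $n$ is $-1$, so the Cauchy-Schwarz inequality gives

$$
1\le\frac{J_0}J\le1+\int dn\,p_n\frac{\beta_n}{n^2}\Big(\frac34\tau_T+\frac{25}{12}\tau_R\Big). \tag{11}
$$

With the estimate $\beta_n\tau_i\sim10^{-5}$ of Ref. [6] and $n\sim40$, the last term is of order $10^{-8}$. This bound is useless at low friction. Moreover, that equation lets a cluster change size at fixed velocity, without recoil. We therefore return to Eq. (8).

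To bound $J$ from below we use trial currents, given by weights $w_n$ on the captures with $\langle w_n\rangle_n=1$. Their entry and exit profiles $q_n^-$ and $q_n^+$ are defined by

$$
\langle w_n\phi(X)\rangle_n=\int\phi\,q_n^-\,d\pi,\qquad \langle w_n\phi(X')\rangle_n=\int\phi\,q_n^+\,d\pi . \tag{12}
$$

Let $H(x)=x^2-3$, and suppose that $q_n^--q_{n-1}^+=\sum_ir_{i,n}H(X_i)$. Summation by parts in $n$ and Gaussian integration by parts give, for the stationary $h$,

$$
1=\sum_n\langle w_n[h]_n\rangle_n-\sum_{n_0<n<N}\sum_ir_{i,n}\int X_i\cdot\nabla_{X_i}h_n\,d\pi .
$$

Applying Cauchy-Schwarz with Eqs. (8)–(10), we obtain the Thomson inequality

$$
\frac{J_0}J\le\sum_np_n\langle w_n^2\rangle_n+3\sum_{n_0<n<N}\sum_ip_n\beta_n\tau_i\,r_{i,n}^2 . \tag{13}
$$

If all the $r_{i,n}$ vanish, the last sum is absent and the inequality holds for every $\mathcal C_n$, including $\mathcal C_n=0$.

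It remains to construct weights with exactly prescribed profiles. Consider one mode and drop its index. We write $w\to q$ if $\langle w\,\phi(y)\rangle=\int\phi\,qM\,dy$ for all bounded $\phi$. For a radial function $\psi$ define

$$
O_j[\psi]=\frac{\nabla(\nabla^2)^jM(x)\cdot\nabla\psi(z)}{M(x)\rho(z)},\qquad j=0,1, \tag{14}
$$

which is odd in $z$. Let hats denote Fourier transforms, and set $\mathcal T[w]=\langle w\,e^{ik\cdot(x+tz)}\rangle/\hat M(k)$. Since $HM=\nabla^2M$, property (a) gives

$$
\mathcal T[1]=\hat\rho(tk),\qquad \mathcal T[H(x)]=-k^2\hat\rho(tk),\qquad \mathcal T[O_j[\psi]]=t(-k^2)^{j+1}\hat\psi(tk). \tag{15}
$$

By Eq. (5), $w\to1$ is equivalent to $\mathcal T[w]=\hat M(tk)$, and $w\to H$ is equivalent to $\mathcal T[w]=-(1+t^2)k^2\hat M(tk)$.

When $\int\psi=0$, let $\mathcal G\psi$ be the decaying radial solution of $\nabla^2\mathcal G\psi=\psi$. Put $\psi_0=\mathcal G(\rho-M)$, so that $\hat\psi_0=(\hat M-\hat\rho)/k^2$ and $\int\psi_0=(\sigma^2-1)/2$. Substitution in Eq. (15) proves the exact relations

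$$
1-tO_0[\psi_0]\to1,\qquad H(x)-tO_1[\psi_0]+tO_0[M]\to H,\qquad t(1+t^2)O_0[M]\to t^2H. \tag{16}
$$

These weights can be made cheaper without changing their profiles. The function $\Psi(z)=\int_{|z|}^\infty r\rho(r)\,dr$ has $\int\Psi=\sigma^2$ and $O_0[\Psi]=x\cdot z$. By Eq. (15),

$$
\tilde O[\psi]=\frac{\int\psi}{\sigma^2}\,x\cdot z+t^2O_1\Big[\mathcal G\Big(\psi-\frac{\int\psi}{\sigma^2}\Psi\Big)\Big] \tag{17}
$$

has the same transform as $O_0[\psi]$. Define $o_0=-t\tilde O[\psi_0]$, $o_1=tO_0[M]-tO_1[\psi_0]$ and $o_2=t(1+t^2)\tilde O[M]$. All three are odd in $z$, and

$$
\begin{aligned}
1+o_0&\to1, & o_0&=-t\,\frac{\sigma^2-1}{2\sigma^2}\,x\cdot z+O(t^3),\\
H(x)+o_1&\to H, & o_1&=O(t),\\
o_2&\to t^2H, & o_2&=t\,\frac{x\cdot z}{\sigma^2}+O(t^3).
\end{aligned} \tag{18}
$$

The estimates refer to the root-mean-square norm. To justify them, note that a radial $\psi$ of zero integral has $|\nabla\mathcal G\psi|=r^{-2}|\int_r^\infty s^2\psi\,ds|=r^{-2}|\int_0^r s^2\psi\,ds|$. Every gradient used above is therefore bounded near the origin, and is at most a polynomial times $M+\rho$ at infinity. Its square divided by $\rho$ is integrable, uniformly for $\chi_n$ in compact subsets of $(1/3,\infty)$.

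Finally, the two modes can be corrected independently. The entry variables $X=(y_T,x_R)$ do not involve $z_R$, so by property (b) a term odd in $z_R$ does not contribute to $q_n^-$. Likewise $X'=(x_T,y_R)$, so a term odd in $z_T$ does not contribute to $q_n^+$.

## IV. Nucleation rate

We first derive a bound that involves no asymptotic limit. Choose $w_n=1-\sum_it_iO_0^i[\psi_0]$, where the superscript indicates the mode. By Eq. (16) both profiles equal one, so all the $r_{i,n}$ vanish. The three terms of $w_n$ are orthogonal by parity, and

$$
\langle w_n^2\rangle_n=1+\sum_it_i^2K_i,\qquad K=\int\frac{|\nabla\psi_0|^2}{\rho}\,dz .
$$

To estimate $K$, let $\mathcal L=\rho^{-1}\nabla\cdot\rho\nabla$ and write $\nabla\psi_0=\rho\nabla\phi$, so that $\mathcal L\phi=1-M/\rho$. The radial eigenfunctions of $-\mathcal L$ are Laguerre polynomials in $z^2$. Their eigenvalues are $j\lambda$, with $\lambda_T=2$ and $\lambda_R=4/(3\chi_n)$. If $m_j$ are the coefficients of $M/\rho$ in this orthonormal basis, Parseval's identity gives

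$$
K=\sum_{j\ge1}\frac{m_j^2}{j\lambda}\le\frac1{2\lambda}\Big(m_1^2+\int\frac{M^2}\rho\,dz-1\Big). \tag{19}
$$

For translation, $m_1^2=1/8$ and $\int M^2/\rho=4/\pi$, whence $K_T<1/10$. For rotation, $m_1^2=(1-1/\chi_n)^2$ and $\int M^2/\rho=27\chi_n^3/[2\pi(3\chi_n-1)^2]$. Equation (13) now yields our first result. *For arbitrary $c_n$ and any reversible carrier-gas kinetics,*

$$
\boxed{\;1\le\frac{J_0}J\le1+\sum_np_n\delta_n\;} \tag{20}
$$

*where*

$$
\delta_n=\frac1{10n}+\Big(\frac{I_{n+1}}{I_n}-1\Big)\frac{3\chi_n}8\Big[\Big(1-\frac1{\chi_n}\Big)^2+\frac{27\chi_n^3}{2\pi(3\chi_n-1)^2}-1\Big]. \tag{21}
$$

The factor multiplying $I_{n+1}/I_n-1$ increases for $\chi_n\ge1$ and is below $0.47$ at $\chi_n=2$. For $I_n\propto n^{5/3}$ we also have $I_{n+1}/I_n-1\le5/(3n)+5/(9n^2)$. Hence $\delta_n<1/n$ whenever $n\ge3$ and $1\le\chi_n\le2$.

We next determine the exact size of the correction. Consider uniform spheres with

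$$
c_n\propto n^{-\nu}e^{n\ln S-\theta n^{2/3}},\qquad I_n=\tfrac25r_1^2n^{5/3},\qquad R_n=\sqrt\chi\,r_1n^{1/3}+r_0 . \tag{22}
$$

Here $S>1$ is the saturation ratio and $\theta$ is the reduced surface tension. The constants $\nu$, $r_1>0$, $r_0\ge0$, $\chi\ge1$ and $n_0\ge2$ are fixed, and the free exponent $\nu$ covers CNT and the populations of Refs. [2,3,6]. Then $\chi_n>1/2$ and $\chi_n\to\chi$.

We use the friction (9) and take $g_i=n/(\beta_n\tau_i)\ge0$ to be independent of $n$. This corresponds to the free-molecular regime, in which $g_i$ is proportional to the ratio of the carrier-gas and vapor pressures. We let $n^*=(2\theta/3\ln S)^3\to\infty$, with $\theta$ bounded below and $\ln S$ bounded above, and set $N=\lceil2n^*\rceil$.

The barrier height $B=\frac12n^*\ln S=\frac13\theta n^{*2/3}$ grows at least as fast as $n^{*2/3}$. For any fixed $\eta>0$, the sizes with $|n-n^*|>\eta n^*$ have weights exponentially small in $B$, while $|\ln(p_{n+1}/p_n)|=O(1+\theta)=o(B)$. These sizes are therefore negligible in all the sums below. For the others,

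$$
\ln(p_{n+1}/p_n)=[(n^*/n)^{1/3}-1]\ln S+O(1/n).
$$

With $\Lambda=\frac16\ln S$ and $\epsilon_n=1-p_{n+1}/p_n$, Laplace's method gives

$$
\sum_np_n(n-n^*)^2\sim\frac{n^*}{2\Lambda},\qquad \sum_np_n\epsilon_n^2\sim\frac{2\Lambda}{n^*}. \tag{23}
$$

Let $d_i=\lim nt_i^2\sigma_i^2$ and $e_i=\lim nt_i^2(\sigma_i^2-1)/2$, that is,

$$
d_T=\tfrac43,\quad e_T=\tfrac16,\quad d_R=\tfrac53\chi,\quad e_R=\tfrac56(\chi-1). \tag{24}
$$

We also put $D_i=d_i+g_i+\Lambda$, $s_T=-1$ and $s_R=1$.

For the upper bound on $J$ we insert in Eq. (10) the function

$$
h_n=\sum_{m\ge n}p_m+p_n\sum_is_ia_iH(X_i),\qquad a_i=\frac{e_i}{2D_i}, \tag{25}
$$

with the second term omitted at $n_0$ and $N$. Its form is suggested by Langer's saddle-point solution [19]. The two end steps are negligible, and on the others

$$
\frac{[h]_n}{p_n}=1-\sum_ia_iZ_i+\epsilon_n\sum_is_ia_iH(X_i'),
$$

$$
Z_i=H(y_i)-H(x_i)=\frac{2t_i\,x_i\cdot z_i+t_i^2(z_i^2-x_i^2)}{1+t_i^2}.
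$$

We have $\langle Z_i\rangle=3t_i^2(\sigma_i^2-1)+O(n^{-2})$ and $\langle Z_i^2\rangle=12t_i^2\sigma_i^2+O(n^{-2})$. By parity, $\langle Z_TZ_R\rangle=O(n^{-2})$, while $\langle H(X_i')\rangle$ and $\langle Z_iH(X_j')\rangle$ are $O(n^{-1})$. In addition, $\langle H(X_i')H(X_j')\rangle=6\delta_{ij}+O(n^{-1})$. The carrier gas contributes $12\sum_ia_i^2g_i\sum_np_n/n$ to $\mathcal E/J_0$. Collecting these terms with Eq. (23), we find

$$
\frac J{J_0}\le1+\frac{12}{n^*}\sum_i(a_i^2D_i-a_ie_i)+o(1/n^*)=1-\frac1{n^*}\sum_i\frac{3e_i^2}{D_i}+o(1/n^*). \tag{26}
$$

For the lower bound, set $A_i=e_i\Lambda/D_i$ and $C_i=e_ig_i/D_i$, and define the bounded sequences

$$
\alpha_i=s_iA_i\frac{n-n^*}{n^*},\qquad \gamma_i=\frac{A_i+C_i}{n^*t_i^2}.
$$

With $\bar\imath$ denoting the mode other than $i$, choose

$$
w_n=1+\sum_i\alpha_iH(x_i)+\sum_i\Big\{o_0^i\,[1+\alpha_{\bar\imath}H(x_{\bar\imath})]+\alpha_io_1^i+\gamma_io_2^i\Big\}. \tag{27}
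$$

By Eq. (18) and the last paragraph of Sec. III, the profiles are exactly

$$
q_n^-=1+\sum_i\alpha_iH(X_i)+\frac{A_T+C_T}{n^*}H(X_T),\qquad q_n^+=1+\sum_i\alpha_iH(X_i)+\frac{A_R+C_R}{n^*}H(X_R).
$$

It follows that $r_{i,n}=-s_iC_i/n^*$, which vanishes when $g_i=0$. Parity and Eq. (18) also give

$$
\langle w_n^2\rangle_n=1+\sum_i\Big[\frac{3t_i^2}{\sigma_i^2}\Big(\gamma_i-\frac{\sigma_i^2-1}2\Big)^2+6\alpha_i^2\Big]+O\Big(\frac{|\alpha_T|+|\alpha_R|}n+\frac1{n^2}\Big).
$$

The last sum in Eq. (13) contributes $3C_i^2/(g_in^*)+o(1/n^*)$ for each mode with $g_i>0$. Using Eq. (23) and $e_i-A_i-C_i=e_id_i/D_i$, we obtain

$$
\frac{J_0}J\le1+\frac3{n^*}\sum_i\frac{e_i^2}{D_i^2}(d_i+\Lambda+g_i)+o(1/n^*)=1+\frac1{n^*}\sum_i\frac{3e_i^2}{D_i}+o(1/n^*). \tag{28}
$$

The bounds (26) and (28) match. Their remainders are uniform in $g_i$, because $a_i$, $A_i$, $C_i$, $a_i^2g_i$ and $C_i^2/g_i$ are bounded. This proves our second result. *Uniformly in $g_T,g_R\ge0$,*

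$$
\boxed{\;\frac J{J_0}=1-\frac1{2n^*}\left[\frac1{8+6g_T+\ln S}+\frac{25(\chi-1)^2}{10\chi+6g_R+\ln S}\right]+o(1/n^*)\;} \tag{29}
$$

The order $1/n$ in Eq. (20) is thus optimal. The translational term arises because a fast cluster captures monomers more often, whereas its evaporation rate does not depend on its velocity. The rotational term measures the mismatch between the angular momentum brought by a monomer and the increase in the moment of inertia. Each denominator adds the effects of vapor collisions, carrier-gas friction and barrier curvature. The first of these keeps the correction small even without a carrier gas.

We now remove the assumption of an isothermal interior. Replace $\zeta$ by a general internal state $Y$, which may include the spin, the vibrational energy and the isomer, with equilibrium law $c_nM(\xi)\,d\xi\,\pi_n(dY)$. Detailed balance is retained, and we make three assumptions.

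1. The capture cross section does not depend on the relative velocity.
2. Given $Y$ and the relative velocity, the law of $Y'$ does not depend on the center-of-mass velocity, and is unchanged when the relative velocity is reversed.
3. The carrier gas acts on $\xi$ by friction, and on $Y$ by a reversible process whose rates do not depend on $\xi$.

The first two hold for sticking spheres with exact conservation of energy and angular momentum. In the notation of the translational mode, $x$ is then independent of $(z,Y,Y')$. The variable $z$ has density $\rho_T$ and is independent of $Y$, and the law of $(z,Y,Y')$ is even in $z$.

Let $J_\infty$ be the minimum (10) over functions independent of $\xi$, attained at $h^\infty$. This is the nonisothermal rate obtained when translation is assumed to be Maxwellian, and clearly $J\le J_\infty$. Put $W_n=[h^\infty]_n$ and $p_n^\infty=c_n\beta_n\langle W_n^2\rangle_n/J_\infty$. These weights are the shares of the dissipation in each growth step, and their sum is at most one.

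Fix $n$ and $Y$. The conditional mean $\bar W(z)=\langle W_n\,|\,Y,z\rangle$ is even in $z$. Let $\kappa=\int\rho\bar W\,dz$, solve $\mathcal L\phi=\bar W-\kappa$, and define the odd field $F=\rho\nabla\phi+\kappa\nabla\psi_0$. It satisfies $\nabla\cdot F=\rho\bar W-\kappa M$.

For $\rho=\rho_T$, a complete set of eigenfunctions of $-\mathcal L$ is given by $|z|^{\nu_l}L_j^{(\nu_l+1)}(z^2/2)$ times the spherical harmonics of degree $l$, where $\nu_l(\nu_l+2)=l(l+1)$ and $\nu_l\ge0$. The eigenvalues are $\nu_l+2j$. On even functions the smallest positive one is $\nu_2=\sqrt7-1$. The triangle and Cauchy-Schwarz inequalities then give

$$
\int\frac{|F|^2}\rho\,dz\le\Big(\frac1{\sqrt7-1}+K_T\Big)\int\rho\bar W^2\,dz\le\frac34\int\rho\bar W^2\,dz . \tag{30}
$$

Take $w_n=W_n+t\,x\cdot F/\rho$. By Eq. (30), $\langle w_n^2\rangle_n\le[1+3/(4n)]\langle W_n^2\rangle_n$. At fixed $Y$,

$$
\mathcal T[w_n]=\widehat{\rho\bar W}(tk)-\widehat{\nabla\cdot F}(tk)=\kappa\hat M(tk),
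$$

so the current enters with a Maxwellian $\xi$. It also exits with a Maxwellian $\xi'$, because the added term is odd in $z$. If $h$ is the stationary solution and $\bar h$ is its Maxwellian average over $\xi$, we therefore have $\langle w_n[h]_n\rangle_n=\langle W_n[\bar h]_n\rangle_n$. Assumption 3 gives $\mathcal C_n(h^\infty,h)=\mathcal C_n(h^\infty,\bar h)$. Hence

$$
\sum_nc_n\beta_n\langle w_n[h]_n\rangle_n+\sum_nc_n\mathcal C_n(h^\infty,h)=\mathcal E(h^\infty,\bar h)=J_\infty .
$$

The last equality holds because $\bar h-h^\infty$ is a test function for the problem that $h^\infty$ solves. By Cauchy-Schwarz, the square of the left-hand side is at most $JJ_\infty(1+\frac34\sum_np_n^\infty/n)$. This is our third result. *For any internal dynamics satisfying assumptions 1–3,*

$$
\boxed{\;1\le\frac{J_\infty}J\le1+\frac34\sum_n\frac{p_n^\infty}n\;} \tag{31}
$$

However large the latent heat, the right-hand side never exceeds $1+3/(4n_0)$.

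As an illustration, take $n^*=40$ and $\ln S=2$, which are of the order met in the condensation of water. We treat the molecules as structureless spheres, so that $R_n=r_1(n^{1/3}+1)$. Then $1\le\chi_n\le\mu_n(1+n^{-1/3})^2$, which is at most 2 for $n\ge8$. At the critical size $\chi_n\approx1.6$, and Eq. (21) gives $\delta_n\approx0.012$. Motion therefore lowers the isothermal rate by no more than roughly one percent, at any pressure. The translational term of Eq. (29) is about $10^{-3}$ without a carrier gas. By comparison, the factor $n^{*-4}$ is $4\times10^{-7}$.

## V. Conclusions

We have determined the nonequilibrium translational-rotational correction to the nucleation rate of spherical clusters without separating time scales. It lowers the rate by a relative amount that obeys the explicit bound (20) at every carrier-gas pressure and is given asymptotically by Eq. (29). The rearrangement of velocities identified by Reguera and Rubí does dissipate, as they argued, but its cost is of order $1/n^*$. Their term $4k_BT\ln n$ is a change in the equilibrium populations. The agreement with water data reported in Ref. [6] should thus be read as information about $c_n$, and not as evidence of a kinetic effect of motion.

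The results have definite limits. They concern condensation by single molecules onto spheres, and do not cover crystallization or cluster-cluster collisions. The bound on the rotational effect and the exact coefficient have been proved only for an isothermal interior. With latent heat we have bounded the effect of translation, and the corresponding bound for rotation remains open.

Nothing here selects among the equilibrium prescriptions of Refs. [2–4]. Within the isothermal model, however, the dynamics of translation and rotation cannot make up the orders of magnitude that separate those prescriptions from one another or from experiment.
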